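\documentclass[11pt,a4paper]{article}
\usepackage[body={155mm,245mm},top=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\scc}{sc}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}

\begin{document}
\title{Overflow of Parallel Queues: a Closed Form and the Completeness of Harmonic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the constrained random walk on $\Z_+^d$ representing $d$ stable parallel queues, or stacks, that share a buffer of size $n$. Seen from a corner of the overflow boundary, the overflow probability converges to the probability $P_y(\tau<\infty)$ that a transient walk $Y$ hits a hyperplane. For $d=2$, \"Unl\"u and Sezer computed this probability on a hypersurface of the parameter space and approximated it on an open subset. We compute it exactly for all stable parameters, in terms of elliptic gamma functions, and extend the solution to two-node Jackson networks. This gives the exact constant in the mean collision time of two stacks with different utilizations. For two parallel queues the solution is a finite sum of exponentials if and only if an explicit angle equals $\pi/(2N)$ for an integer $N$; the known formula is the case $N=2$. For $d\ge3$ it is never such a sum. Finally, for every $d$ and nonresonant parameters, we give a necessary and sufficient condition for harmonic sums of exponentials to approximate $P_y(\tau<\infty)$ with arbitrarily small relative error $\epsilon$, uniformly in $y$. Under this condition $O(\log^{d-1}(1/\epsilon))$ terms suffice. For $d=2$ this order is optimal unless a finite formula exists.
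\end{abstract}

\section{Introduction}
Fix $d\ge2$. Let $X$ be the random walk on $\Z_+^d$ whose increment is $e_i$ with probability $\lambda_i>0$ and $-e_i$ with probability $\mu_i$, $i=1,\dots,d$. An increment that would take $X$ out of $\Z_+^d$ is cancelled. The walk describes $d$ parallel exponential queues, and for $d=2$ it is Knuth's model of two stacks in one memory block \cite{knuth,yao,flajolet,maier}. We assume stability, $\rho_i\doteq\lambda_i/\mu_i<1$, and we do not order the $\rho_i$. For $S\subset\{1,\dots,d\}$ put
\[
\lambda_S\doteq\sum_{i\in S}\lambda_i,\qquad \mu_S\doteq\sum_{i\in S}\mu_i,\qquad r_S\doteq\lambda_S/\mu_S,\qquad r\doteq r_{\{1,\dots,d\}}.
\]
Let $\tau_n$ be the first time the components of $X$ sum to $n$. The overflow probability $p_n=P_x(\tau_n<\tau_0)$ has been studied mainly through large deviations \cite{GK,ignatiouk} and simulation \cite{DSW,blanchet}. Sezer \cite{S15} proposed a two-step method that yields formulas instead. It was carried out for tandem queues in \cite{S18,S21}, for modulated tandem queues in \cite{KS}, and for two parallel queues by \"Unl\"u and Sezer \cite{US}.

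The first step replaces $X$ with a limit walk. Let $T_n(x)\doteq(n-x(1),x(2),\dots,x(d))$, and let $Y$ be $T_n(X)$ with the constraint on the first queue removed. With $\cN\doteq\{2,\dots,d\}$, we write its state $y$ in the coordinates
\[
v\doteq(y(j))_{j\in\cN},\qquad u\doteq y(1)-|v|,\qquad\text{where } |v|=\sum_j v_j,
\]
and put $Y_k=(U_k,V_k)$. Thus $u$ is the free buffer space. An arrival lowers $u$ by one and a departure raises it by one. Define $B\doteq\{u\ge0\}$, $\partial B\doteq\{u=0\}$, the hitting time $\tau$ of $\partial B$, and
\[
h(u,v)\doteq P_y(\tau<\infty).
\]
By \cite[Proposition 3.1]{S15},
\begin{equation}\label{e:limit}
P_{T_n(y)}(\tau_n<\tau_0)\to P_y(\tau<\infty)\quad\text{for each fixed }y\in B.
\end{equation}
For $d=2$, $\rho_2<\rho_1$ and $r^2<\rho_2$, \cite[Theorem 6.1]{US} shows more: $P_{T_n(x_n)}(\tau<\infty)$ approximates $P_{x_n}(\tau_n<\tau_0)$ with exponentially small relative error when $x_n=\lfloor nx\rfloor$, $x(1)>0$ and $x(1)+x(2)<1$.

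The second step is to compute $h$. For this, \cite{S15,US} use $Y$-harmonic \emph{loglinear sums}, that is, finite linear combinations of the functions
\[
\beta^u\prod_{j\in\cN}\alpha_j^{v_j},\qquad \beta,\alpha_j\in{\mathbb C}\setminus\{0\},
\]
organized into \emph{harmonic systems}. In \cite{US} this gives $h$ exactly if $r^2=\rho_1\rho_2$ and $\rho_1\ne\rho_2$, and up to a bounded factor if $r^2<\rho_2<\rho_1$. Three questions about the second step are left open there.
\begin{enumerate}
\item How can $h$ be computed when $r^2>\rho_2$ or $\rho_1=\rho_2$?
\item Can harmonic loglinear sums reach any prescribed relative error, and how many terms does this take?
\item When do harmonic systems give a class rich enough to approximate $h$ for $d\ge3$?
\end{enumerate}
The purpose of this paper is to answer them.

\subsection{Summary of our analysis}
For $d=2$, Section \ref{s:surface} defines two angles $\theta,\varphi\in(0,\pi/2)$, a number $T>0$ and elliptic functions $\beta(t),\alpha(t)$, all explicit in the parameters. Section \ref{s:formula} defines a quotient $F$ of eight elliptic gamma functions.

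\begin{theorem*}[Theorem \ref{t:formula}]
For every stable pair of parallel queues and all $u,v\ge0$,
\[
h(u,v)=1+\Big(\Res_{t=\theta+iT/2}+\Res_{t=-\theta+iT/2}\Big)F(t)\,\beta(t)^u\alpha(t)^v .
\]
\end{theorem*}
An equivalent form is a finite sum over conjugate points plus a single integral. Theorem \ref{t:stacks} deduces the sharp asymptotics of the two-stack problem, and Theorem \ref{t:jackson} treats two-node Jackson networks.

\begin{theorem*}[Theorem \ref{t:finite}]
If $d=2$ and $\theta=\pi/(2N)$ for an integer $N\ge 2$, then $h$ is a finite sum of loglinear functions with polynomial coefficients. In all other cases, including all cases with $d\ge3$, a loglinear sum within $\epsilon$ of $h$ has at least of the order of $\log(1/\epsilon)$ terms.
\end{theorem*}

\begin{theorem*}[Theorem \ref{t:complete}]
Let $d\ge2$, and suppose $r_S\neq\rho_k$ whenever $1,k\in S$, $k\ne1$. If $r_S^2<\rho_k$ for all such $S$ and $k$, then a harmonic loglinear sum with $O(\log^{d-1}(1/\epsilon))$ terms approximates $h$ on all of $B$ with relative error $\epsilon$. Otherwise no harmonic loglinear sum is within constant factors of $h$.
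\end{theorem*}

The proofs proceed in the following steps.
\begin{enumerate}
\item A decay estimate for $Y$ (Section \ref{s:harmonic}).
\item A parametrization of the characteristic surface (Section \ref{s:surface}).
\item The solution of a first order difference equation on that surface (Sections \ref{s:formula}--\ref{s:jackson}). This follows Malyshev's method \cite{FIM}.
\item In any dimension, a representation of the Green function of $Y$ as a mixture of harmonic systems, followed by an induction over the set of constrained queues (Section \ref{s:complete}).
\end{enumerate}
Section \ref{s:compare} relates these steps to earlier work. Throughout, $C_0$, $c_0>0$ and $\gamma\in(0,1)$ denote constants that depend only on the model and may change from line to line.

\section{Harmonic functions of $Y$}\label{s:harmonic}
We call $f$ \emph{$Y$-harmonic} if $E_yf(Y_1)=f(y)$ for $y\in B\setminus\partial B$. We call it \emph{$\partial B$-determined} if $f(y)=E_y[f(Y_\tau);\tau<\infty]$ on $B$. Put
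\[
\psi_i(z)\doteq\lambda_i(z-1)+\mu_i(1/z-1),\qquad \psi_S\doteq\sum_{i\in S}\psi_i .
\]
For $J\subset\cN$, let $Y^J=(U,V_J)$ be the walk in which only the queues in $J$ are constrained, and let $h^J$ be its hitting probability. It is the limit walk of $|J|+1$ stable parallel queues, the first of which has the parameters $\lambda_S,\mu_S$ with $S=\{1,\dots,d\}\setminus J$. In particular $Y^{\cN}=Y$ and $h^\emptyset(u)=r^u$.

\begin{lemma}\label{l:decay}
For $Y$ and every $Y^J$, $U_k\to\infty$ almost surely, and for $u,L\ge0$
\[
P_{(u,v)}(U_k\le0\text{ for some }k\ge L)\le C_0\gamma^{u+L}.
\]
\end{lemma}
\begin{proof}
It suffices to treat $Y$. Fix $1<z<1/\max_i\rho_i$, so that $\psi_i(z)<0$ for all $i$. Let $W(y)=z^{-y(1)}\prod_{j\in\cN}(z^{v_j}+M)$. The $j$th factor has negative expected increment unless $v_j=0$, where the expected increment is $\lambda_j(z-1)$. Hence
\[
E_yW(Y_1)\le\big(1+\psi_1(z)+(z-1)/M\big)W(y),
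\]
and the factor is less than $1$ for large $M$. Since $z^{-u}\le W\le(1+M)^{d-1}z^{-u}$, we get $E_yz^{-U_k}\le C_0\gamma^kz^{-u}$. Both claims follow by summing over $k$.
\end{proof}

We record two consequences. By optional stopping, a $Y$-harmonic $f$ with $|f|\le C_0\gamma^u$ on $B$ is $\partial B$-determined. Moreover, $Y$ and $Y^J$ agree for $L$ steps if the queues in $\cN\setminus J$ start with at least $L$ customers each. Therefore
\begin{equation}\label{e:far}
|h(u,v)-h^J(u,v_J)|\le C_0\gamma^L\quad\text{if $v_k\ge L$ for all }k\in\cN\setminus J.
\end{equation}

\section{Parametrization of the characteristic surface}\label{s:surface}
Let $d=2$. As in \cite{US}, define
\[
{\bm p}(\beta,\alpha)\doteq\frac{\lambda_1}\beta+\mu_1\beta+\lambda_2\frac\alpha\beta+\mu_2\frac\beta\alpha,\qquad C(\beta,\alpha)\doteq1-\frac\beta\alpha .
\]
The characteristic surface is $\{{\bm p}=1\}$. Put $c_i\doteq\sqrt{\lambda_i\mu_i}$. Since $c_1+c_2<1/2$, there is a unique $k'\in(0,1)$ with
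\begin{equation}\label{e:modulus}
k'+\frac1{k'}=\frac{1-4c_1^2-4c_2^2}{4c_1c_2},\quad\text{equivalently}\quad4(c_2+k'c_1)(c_2+c_1/k')=1 .
\end{equation}
We use the Jacobi functions with complementary modulus $k'$ and quarter periods $K,K'$ \cite[Chapter 22]{WW}. Define $T$, $D$, $\kappa$ and $\theta\in(0,\pi/2)$ by
\[
T\doteq\frac{2\pi K'}K,\qquad D(t)\doteq\frac{\sqrt{k'}}{\dn(Kt/\pi)},\qquad \kappa\doteq\frac K\pi\sqrt{\frac{k'}{c_1c_2}},\qquad k'\scc^2\Big(\frac{2K\theta}\pi\Big)=\frac{c_1}{c_2}.
\]
The function $D$ is even, with $D(t+\pi)=1/D(t)$ and $D(t+iT)=-D(t)$. On $[0,\pi]$ it increases from $\sqrt{k'}$ to $1/\sqrt{k'}$. Modulo $2\pi$ and $iT$, it has one simple zero, at $iT/2$, and one simple pole, at $\pi+iT/2$. Because $k'\scc^2(K/2)=1$,
\begin{equation}\label{e:quarter}
\theta-\pi/4\ \text{ has the sign of }\ \lambda_1\mu_1-\lambda_2\mu_2 .
\end{equation}
With $a=D(t-\theta)$ and $b=D(t+\theta)$, define
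\[
\xi(t)\doteq\frac1{\beta(t)}\doteq\frac{ab}{\sqrt{\rho_1}},\qquad
\zeta(t)\doteq\frac1{\alpha(t)}\doteq\sqrt{\frac{\rho_2}{\rho_1}}\,a^2,\qquad
C(t)\doteq C(\beta(t),\alpha(t))=1-\sqrt{\rho_2}\,\frac ab .
\]
These functions have the periods $2\pi$ and $iT$, and
\begin{equation}\label{e:sym}
\beta(-t)=\beta(t),\qquad\alpha(2\theta-t)=\alpha(t),\qquad C(\pi-t)=C(t).
\end{equation}
Let $\Sigma\doteq\{0\le\Re t\le2\theta\}$.

\begin{lemma}\label{l:param}
\begin{enumerate}
\item[(i)] ${\bm p}(\beta(t),\alpha(t))=1$ for all $t$.
\item[(ii)] There is a unique $\varphi\in(0,\pi/2)$ with $D(\theta+\varphi)=(\rho_1/\rho_2)^{1/4}$. The point $(\beta,\alpha)$ equals $(1,1)$ at $t=-\varphi$ and $(\rho_1,\rho_1)$ at $t=\varphi-\pi$.
\item[(iii)] Modulo periods, $C$ has simple zeros at $-\varphi$ and $\varphi-\pi$, simple poles at $-\theta+iT/2$ and $\theta-\pi+iT/2$, and no other zeros or poles.
\item[(iv)] $|\xi|<1$ on $i{\mathbb R}$, and $|\zeta|<1$ on $\Sigma$.
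\item[(v)] $\zeta'/\zeta=\kappa\big[(\lambda_1+\lambda_2\alpha)/\beta-(\mu_1+\mu_2/\alpha)\beta\big]=\kappa(\mu_1+\mu_2\zeta)\big(\beta(2\theta-t)-\beta(t)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have ${\bm p}=\Pi(a,b)\doteq c_1(ab+1/(ab))+c_2(a/b+b/a)$. This is an elliptic function of $t$, invariant under $t\mapsto-t$ and $t\mapsto t+\pi$. Up to these symmetries, its only possible pole is the simple zero $\theta+iT/2$ of $a$. Put $\delta=2K\theta/\pi$. Since $\dn(\delta+iK')=-i/\scc\delta$, at that point $b^2=-c_1/c_2$. So the coefficient $c_1/b+c_2b$ of $1/a$ vanishes there, and $\Pi$ is constant. Next,
\[
\dn^2\delta=\frac{1+k'^2\scc^2\delta}{1+\scc^2\delta}=\frac{c_2+k'c_1}{c_2+c_1/k'} .
\]
By \eqref{e:modulus}, the value at $t=\theta$ is $(c_2+k'c_1)/\dn\delta+(c_2+c_1/k')\dn\delta=1/2+1/2$.

(ii) For fixed $b$, the equation $\Pi(a,b)=1$ is quadratic in $a$, with discriminant
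\begin{equation}\label{e:disc}
4c_1c_2\,(k'+1/k'-b^2-b^{-2}).
\end{equation}
Put $a_0=(\rho_1\rho_2)^{1/4}$ and $b_0=(\rho_1/\rho_2)^{1/4}$. Then $\Pi(a_0,b_0)=1$ and $a_0\partial_a\Pi(a_0,b_0)=\lambda_1+\lambda_2-\mu_1-\mu_2<0$. So $a_0$ is the smaller of two distinct positive roots, and by \eqref{e:disc} $b_0=D(s)$ for a unique $s\in(0,\pi)$. By (i) and the symmetry of $\Pi$, the roots are $D(s-2\theta)<D(s+2\theta)$. Hence, with $\varphi=s-\theta$,
\[
D(\varphi-\theta)=a_0,\qquad D(\varphi+\theta)=b_0 .
\]
On the real line $D$ is a decreasing function of $\cos t$. Thus $a_0<b_0$ gives $\sin\varphi>0$, and $a_0<1/b_0=D(\varphi+\theta+\pi)$ gives $\cos\varphi>0$. The stated values of $(\beta,\alpha)$ follow by substitution.

(iii) The quotient $a/b$ has exactly the two stated poles, so $C$ has two zeros. They are given by (ii).

(iv) On $i{\mathbb R}$ we have $b=\bar a$, so by (i)
\[
c_1(|a|^2+|a|^{-2})\ge1-2c_2>\lambda_1+\mu_1=c_1(\rho_1^{1/2}+\rho_1^{-1/2}).
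\]
Since $|a|=D(\theta)<1$ at $t=0$, continuity gives $|a|^2<\sqrt{\rho_1}$ on $i{\mathbb R}$. Therefore $|\xi|<1$ and $|\zeta|<\sqrt{\rho_2}$ there. The function $\zeta$ is $iT$-periodic, symmetric about $\theta$ and has no pole in $\Sigma$. The maximum principle gives the bound on $\Sigma$.

(v) The square of the bracket is the discriminant of $\Pi=1$ in $b$, which is \eqref{e:disc} with $a$ in place of $b$. The differential equation of $\dn$ reads $(D'/D)^2=(K/\pi)^2k'(k'+1/k'-D^2-D^{-2})$. So the first equality holds up to sign, and both sides are negative at $t=-\varphi$. For the second equality, $\beta(t)$ and $\beta(2\theta-t)$ are the two roots of ${\bm p}(\cdot,\alpha(t))=1$, and their product is $(\lambda_1+\lambda_2\alpha)/(\mu_1+\mu_2/\alpha)$.
\end{proof}

\section{Computation of $P_y(\tau<\infty)$ for two queues}\label{s:formula}
\subsection{A difference equation}
In this subsection $T$ and $\theta$ are arbitrary positive numbers. Put $\langle t\rangle\doteq1-e^{-2\pi t/T}$ and
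\[
\Gamma(t)\doteq\prod_{j,m\ge0}\frac{\langle2\theta(j+1)+2\pi(m+1)-t\rangle}{\langle2\theta j+2\pi m+t\rangle},\qquad
\vartheta(t)\doteq\prod_{m\ge0}\langle2\pi m+t\rangle\langle2\pi(m+1)-t\rangle .
\]
Here $\Gamma$ is the elliptic gamma function \cite{ruijsenaars}. Both functions are $iT$-periodic, and $\Gamma$ has no zero or pole in $0<\Re t<2\pi+2\theta$. The products give
\[
\Gamma(t+2\theta)=\vartheta(t)\Gamma(t),\qquad \vartheta(t+2\pi)=-e^{2\pi t/T}\vartheta(t).
\]
For $\varphi_1,\varphi_2,\chi_1,\chi_2\in(0,2\pi)$ define
\begin{equation}\label{e:F0}
F_0(t)\doteq\prod_{l=1}^2\frac{\Gamma(t+\varphi_l)\,\Gamma(2\theta-t+\varphi_l)}{\Gamma(t+\chi_l+iT/2)\,\Gamma(2\theta-t+\chi_l+iT/2)} .
\end{equation}

\begin{proposition}\label{p:difference}
Let $C$ be an elliptic function with periods $2\pi,iT$ whose zeros are $-\varphi_l$ and whose poles are $-\chi_l+iT/2$, $l=1,2$. Suppose $\varphi_1+\varphi_2=\chi_1+\chi_2$. Then $CF_0$ is even. If $\Psi$ is holomorphic on $\Sigma$, $iT$-periodic and symmetric about $\theta$, and $C\Psi$ is even on $i{\mathbb R}$, then $\Psi$ is a constant multiple of $F_0$.
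\end{proposition}
\begin{proof}
The condition on the sums makes
\begin{equation}\label{e:thetaquot}
\prod_{l=1}^2\frac{\vartheta(t+\varphi_l)}{\vartheta(t+\chi_l+iT/2)}
\end{equation}
$2\pi$-periodic. It has the zeros and poles of $C$, so it is a constant multiple of $C$. Multiplying \eqref{e:F0} by it replaces $t$ with $2\theta+t$ in the first gamma factor of the numerator and of the denominator. The result is even.

The function $F_0$ has no zero or pole in $\Sigma$, and $C$ has none on $i{\mathbb R}$. So $R=\Psi/F_0$ is holomorphic on $\Sigma$, and $R(t+2\theta)=R(-t)=R(t)$ on $i{\mathbb R}$. Thus $R$ extends to an entire function with periods $2\theta$ and $iT$, and is constant.
\end{proof}

\subsection{The formula}
For two parallel queues, Lemma \ref{l:param}(iii) lets us take
\[
(\varphi_1,\varphi_2,\chi_1,\chi_2)=(\varphi,\pi-\varphi,\theta,\pi-\theta).
\]
Then $F_0$ has a simple pole at $-\varphi$, and we put
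\[
F\doteq F_0\big/\Res_{t=-\varphi}F_0 .
\]
Modulo $iT$, the numerator in \eqref{e:F0} has only real zeros and poles. Those of its poles that lie in $(-2\pi,2\pi)$ are among the points $-\varphi_l-2\theta j$ and $\varphi_l+2\theta(j+1)$, $j\ge0$. With $s=t-\theta-iT/2$, the reciprocal of the denominator telescopes:
\[
\prod_\pm\frac1{\Gamma(2\theta\pm s)\Gamma(\pi\pm s)}=\prod_\pm\frac{\prod_{j\ge1}\langle2\theta j\pm s\rangle\prod_{m\ge0}\langle\pi+2\pi m\pm s\rangle}{\prod_{m\ge1}\langle2\pi m\pm s\rangle}.
\]
Put $t_\pm\doteq\pm\theta+iT/2$. The last display shows three things.
\begin{enumerate}
\item[(F1)] $F(t_-)=0$.
\item[(F2)] Modulo $iT$, the only nonreal poles of $F$ are among $t_++2\pi m$, $m\neq0$.
\item[(F3)] $F$ has a simple zero at $t_++\pi$ unless $\pi/(2\theta)$ is an integer.
\end{enumerate}
Finally, let $g\doteq1-h$ and
\[
G_2(\zeta)\doteq\sum_{v\ge0}g(1,v)\zeta^v,\qquad\Phi(\zeta)\doteq(\mu_1+\mu_2\zeta)G_2(\zeta).
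\]

\begin{theorem}\label{t:formula}
Let $d=2$ and $\rho_1,\rho_2<1$. Then $\kappa\,\Phi(\zeta(t))=F(t)$ for $t\in\Sigma\cup(-\varphi,2\theta+\varphi)$, and for all $u,v\ge0$
\begin{equation}\label{e:residues}
h(u,v)=1+\Big(\Res_{t_+}+\Res_{t_-}\Big)F\beta^u\alpha^v .
\end{equation}
Equivalently, for any $\sigma\in(-\pi/2,\pi/2)$ such that $\sigma\pm\pi$ are not poles of $F$,
\begin{equation}\label{e:integral}
h(u,v)=-\sum_{\substack{t\in(\sigma-\pi,\sigma+\pi)\\ t\ne-\varphi}}\Res_tF\beta^u\alpha^v+\frac1{2\pi i}\int_{\sigma-\pi}^{\sigma-\pi+iT}\big(F(t+2\pi)-F(t)\big)\beta(t)^u\alpha(t)^v\,dt .
\end{equation}
\end{theorem}
\begin{proof}
We have $g(0,\cdot)=0$. With the convention $g(u+1,-1)\doteq g(u,0)$, for $u\ge1$ and $v\ge0$,
\begin{equation}\label{e:harm}
g(u,v)=\lambda_1g(u-1,v)+\mu_1g(u+1,v)+\lambda_2g(u-1,v+1)+\mu_2g(u+1,v-1).
\end{equation}
Let $G(\xi,\zeta)=\sum_{u\ge1,v\ge0}g(u,v)\xi^u\zeta^v$ and $G_1(\xi)=G(\xi,0)$. Summing \eqref{e:harm} gives, for $0<|\xi|,|\zeta|<1$,
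\begin{equation}\label{e:kernel}
\big(1-{\bm p}(1/\xi,1/\zeta)\big)G(\xi,\zeta)=(\mu_2-\lambda_2\xi/\zeta)G_1(\xi)-\Phi(\zeta).
\end{equation}
By Lemma \ref{l:param}(iv), $\Psi(t)=\Phi(\zeta(t))$ is holomorphic on $\Sigma$. For $t\in i{\mathbb R}$ we may substitute $(\xi(t),\zeta(t))$ in \eqref{e:kernel}, and we obtain $\Psi(t)=\mu_2C(-t)G_1(\xi(t))$. So $C\Psi$ is even on $i{\mathbb R}$, and by Proposition \ref{p:difference} $\Psi$ is a multiple of $F$. This identity continues analytically along $(-\varphi,2\theta+\varphi)$, where $0<\zeta<1$.

Let $t\downarrow-\varphi$, so that $\zeta\uparrow1$. By \eqref{e:far}, $g(1,v)\to1-r$ as $v\to\infty$. Hence $(1-\zeta)\Phi(\zeta)$ tends to $m\doteq\mu_1+\mu_2-\lambda_1-\lambda_2$. Lemma \ref{l:param}(v) gives $1-\zeta(t)\sim\kappa m(t+\varphi)$. Thus $\kappa\Psi$ has residue $1$ at $-\varphi$, and $\kappa\Psi=F$.

Next, define $\tilde g(u,v)=-(\Res_{t_+}+\Res_{t_-})F\beta^u\alpha^v$ for $u\ge0$ and $v\ge-1$. It satisfies \eqref{e:harm} because ${\bm p}=1$. It also obeys the convention. Indeed, $\tilde g(u+1,-1)-\tilde g(u,0)$ is the sum of the residues of the even function $CF\beta^u$ at $t_+$ and at $t_-\equiv-t_+$, and these residues are opposite.

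At $t_-$, the function $\alpha$ is finite, $\beta$ has a simple pole and $F$ vanishes. So for $u=0,1$ and $v\ge0$ only $t_+$ contributes. Since $F\alpha^v$ is symmetric about $t_+$, we get $\tilde g(0,v)=0$. The same symmetry and Lemma \ref{l:param}(v) give
\[
\tilde g(1,v)=\tfrac12\Res_{t_+}F(t)\big(\beta(2\theta-t)-\beta(t)\big)\alpha(t)^v=\tfrac12\Res_{t_+}G_2(\zeta)\zeta^{-v-1}\zeta'=g(1,v),
\]
because $\zeta$ has a double zero at $t_+$. Equation \eqref{e:harm} determines the values at level $u+1$ from those at levels $u$ and $u-1$, by induction on $v$. Hence $\tilde g=g$, which is \eqref{e:residues}.

For \eqref{e:integral}, apply the residue theorem to the band $|\Re t-\sigma|<\pi$ of the cylinder ${\mathbb C}/iT\Z$. By (F2), the only nonreal poles of $F\beta^u\alpha^v$ in the band are $t_\pm$. The residue at $-\varphi$ is $1$.
\end{proof}

\begin{remark}{\em
At $t=2\theta+\varphi$ and $t=-2\theta-\varphi$, the point $(\beta,\alpha)$ equals $(r,1)$ and $(r,r^2/\rho_2)$. These are the two points that make up the function ${\bm h}_r$ of \cite{US}. They lie in $(-\pi,\pi)$ exactly when $r^2<\rho_2$. Formula \eqref{e:integral} holds on both sides of this threshold. For the example $(\lambda_1,\mu_1,\lambda_2,\mu_2)=(0.1,0.2,0.2,0.5)$ of \cite{US}, one finds $\theta\approx0.598$ and $\varphi\approx1.096$. The coefficient of $\rho_1^{y(1)}$ in \eqref{e:integral} is then about $7.5$; the first two approximations in \cite{US} have $8.6$ and $7.8$ in its place.}
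\end{remark}

\subsection{Two colliding stacks}
Let $\tau_0^+\doteq\inf\{k\ge1:X_k=0\}$.
\begin{theorem}\label{t:stacks}
Let $d=2$ and $\rho_2<\rho_1<1$. As $n\to\infty$,
\[
P_0(\tau_n<\tau_0^+)\sim\frac{F(\pi-\varphi)}\kappa\,\rho_1^n,\qquad
E_0\tau_n\sim\frac{\kappa\,\rho_1^{-n}}{(1-\rho_1)(1-\rho_2)F(\pi-\varphi)},
\]
and $E_0z^{X_{\tau_n}(2)}\to\Phi(z\rho_2/\rho_1)/\Phi(\rho_2/\rho_1)$ for $|z|\le1$.
\end{theorem}
\begin{proof}
We use time reversal, as in \cite{AHT}. The walk $X$ is reversible with respect to $\rho_1^{x(1)}\rho_2^{x(2)}$. Let $w=(n-v,v)$, and let $\tau_n^+$ be the first positive time at which the components sum to $n$. Then
\[
P_0(\tau_n<\tau_0^+,X_{\tau_n}=w)=\rho_1^n(\rho_2/\rho_1)^vP_w(\tau_0<\tau_n^+).
\]
Condition on the first step and use \eqref{e:limit}. For fixed $v$, the last probability tends to $\mu_1g(1,v)+\mu_2g(1,v-1)1_{\{v\ge1\}}$, which is the $v$th coefficient of $\Phi$. By dominated convergence,
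\[
\rho_1^{-n}E_0[z^{X_{\tau_n}(2)};\tau_n<\tau_0^+]\to\Phi(z\rho_2/\rho_1).
\]
We have $\zeta(\pi-\varphi)=\rho_2/\rho_1$. Also $\rho_1>\rho_2$ means $\theta+\varphi>\pi/2$, so $\pi-\varphi\in(-\varphi,2\theta+\varphi)$. Hence $\Phi(\rho_2/\rho_1)=F(\pi-\varphi)/\kappa$.

By regeneration at $0$, the law of $X_{\tau_n}$ is its conditional law given $\tau_n<\tau_0^+$, and $E_0\tau_n=E_0[\tau_n\wedge\tau_0^+]/P_0(\tau_n<\tau_0^+)$. The numerator tends to $E_0\tau_0^+=1/((1-\rho_1)(1-\rho_2))$.
\end{proof}

\section{Finite formulas}\label{s:finite}
\begin{theorem}\label{t:finite}
\begin{enumerate}
\item[(i)] Let $d=2$ and $\theta=\pi/(2N)$ for an integer $N\ge2$. Then $h$ is a finite sum of loglinear functions with polynomial coefficients. If $\rho_1>\rho_2$, then
\begin{equation}\label{e:finite}
h(u,v)=1-\sum_{j=0}^{N-1}A_j\alpha_j^v(\beta_j^u-\beta_{j+1}^u),
\end{equation}
where $A_0=\beta_0=\alpha_0=1$ and
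\[
\beta_{j+1}=\frac{\lambda_1+\lambda_2\alpha_j}{(\mu_1+\mu_2/\alpha_j)\beta_j},\qquad\alpha_{j+1}=\frac{\beta_{j+1}^2}{\rho_2\alpha_j},\qquad A_{j+1}=A_j\frac{C(\beta_{j+1},\alpha_j)}{C(\beta_{j+1},\alpha_{j+1})}.
\]
\item[(ii)] In every other case with $d\ge2$, there is $c_0>0$ with the following property. If $f$ is a sum of $M$ loglinear functions with polynomial coefficients, then $\sup_B|f-h|\ge c_0^{M+1}$. Here a term whose coefficient has degree $q$ is counted $q+1$ times.
\end{enumerate}
\end{theorem}
By \eqref{e:quarter}, $N=2$ means $\lambda_1\mu_1=\lambda_2\mu_2$. For $\rho_1\neq\rho_2$ this is equivalent to $r^2=\rho_1\rho_2$, and \eqref{e:finite} is then the formula of \cite{US}. Every $N\ge2$ occurs, since $\theta$ is continuous and tends to $0$ as $c_1\to0$ with $c_2$ fixed.

\begin{proof}
(i) Let $\Psi(t)=1/\prod_{j=0}^{N-1}C(t+2\theta j)$. It is holomorphic on $\Sigma$, because $C$ has no zero in $0\le\Re t\le\pi$. The relations $C(\pi-t)=C(t)$ and $\pi=2N\theta$ show that $\Psi$ is symmetric about $\theta$ and that $C\Psi$ is even. By Proposition \ref{p:difference}, $F$ is a multiple of $\Psi$. So $F$ is $2\pi$-periodic, and the integral in \eqref{e:integral} vanishes.

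Modulo periods, the poles of $F$ are $s_j=-\varphi-2\theta j$ and $2\theta-s_j=-s_{j+1}$, for $0\le j<N$. If $\rho_1>\rho_2$, then $0<\pi-2\varphi<2\theta$, so these poles are distinct and simple. By \eqref{e:sym}, $(\beta,\alpha)$ equals $(\beta_j,\alpha_j)$ at $s_j$ and $(\beta_{j+1},\alpha_j)$ at $-s_{j+1}$. If $A_j$ denotes the residue of $F$ at $s_j$, then the residue at $-s_{j+1}$ is $-A_j$. The evenness of $CF$ gives the recursion for $A_j$.

(ii) First let $d=2$. Set $A(t)=F(t)/(\kappa(\mu_1+\mu_2\zeta(t)))$, the continuation of $G_2(\zeta(t))$. For a polynomial $Q(\alpha)=\sum q_v\alpha^v$ put
\[
\ell(Q)\doteq\sum_vq_vg(1,v)=-\tfrac12\Res_{t_+}A\,Q(\alpha)\,\alpha'/\alpha .
\]
In the band $|\Re t-\theta|\le\pi$ of the cylinder, $\alpha$ is finite except at $t_+$. So there is a real polynomial $P\neq0$, with $P(1)=0$, such that $AP(\alpha)\alpha'/\alpha$ has no pole in the band other than $t_+$.

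The function $A$ is real on ${\mathbb R}$ and symmetric about $\theta$, so $A(\theta-\pi+is)=\overline{A(\theta+\pi+is)}$. The function $s\mapsto\alpha(\theta+\pi+is)$ is even and decreases from some $\alpha_*>0$ to $0$ on $[0,T/2]$. Moving the contour to the edges of the band gives
\[
\ell(PQ)=\int_0^{\alpha_*}Q(\alpha)w(\alpha)\,d\alpha,\qquad w=\frac{P(\alpha)}{\pi\alpha}\,\Im A(\theta+\pi+is).
\]
If $w$ vanished identically, $F$ would be symmetric about $\theta+\pi$, and hence about $t_++\pi$. It would then have even order at that point, contrary to (F3). By analyticity in $s$, $w$ therefore has finitely many sign changes. After multiplying $P$ by finitely many real linear factors and a sign, we may assume that $w\ge0$. Also $w$ is bounded away from zero on some interval $I$.

Write $\|\cdot\|_1$ for the sum of the moduli of the coefficients of a polynomial. The sequence $f(1,\cdot)$ is annihilated by a polynomial $R$ in the shift, with $\deg R\le M$ and $\|R\|_1=1$. Then $PR\bar R$ annihilates $1-f(1,\cdot)$, so
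\[
\int_0^{\alpha_*}|R|^2w\,d\alpha=\ell(PR\bar R)\le\|P\|_1\sup_v|f(1,v)-h(1,v)| .
\]
Expand $R$ in the orthonormal Legendre polynomials of $I$, whose $\|\cdot\|_1$-norms grow at most geometrically. This gives $\int_I|R|^2\ge c_0^{M+1}$, and the claim follows.

Now let $d\ge3$. Choose $j\in\cN$ minimizing $\lambda_j\mu_j$, and let $S=\{1,\dots,d\}\setminus\{j\}$. Then $\lambda_S\mu_S>\lambda_j\mu_j$, so by \eqref{e:quarter} the walk $Y^{\{j\}}$ has $\theta>\pi/4$. The case $d=2$ applies to it. Fix the coordinates $v_k=L$ for $k\ne j$, use \eqref{e:far}, and let $L\to\infty$.
\end{proof}

\section{Two-node Jackson networks}\label{s:jackson}
In this section only, a customer leaves the network from node $i$ with probability $m_i$ per step, and moves from node $i$ to node $j$ with probability $m_{ij}\ge0$. We assume $\lambda_i,m_i>0$ and put $\mu_1=m_1+m_{12}$, $\mu_2=m_2+m_{21}$. The utilizations solve
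\[
\mu_1\rho_1=\lambda_1+m_{21}\rho_2,\qquad\mu_2\rho_2=\lambda_2+m_{12}\rho_1,
\]
and we label the nodes so that $\rho_2\le\rho_1<1$. Then $r\doteq(\lambda_1+\lambda_2)/(m_1+m_2)\le\rho_1$. Define $Y$, $g$, $G$, $G_1$, $G_2$ as before, and put $\Phi(\zeta)\doteq(m_1+m_2\zeta)G_2(\zeta)$. With $\xi=1/\beta$ and $\zeta=1/\alpha$, set
\[
{\sf A}(\xi)\doteq1-\lambda_1\xi-\frac{m_1}\xi,\quad{\sf B}(\xi)\doteq(\lambda_2\xi+m_{12})\Big(\frac{m_2}\xi+m_{21}\Big),\quad w\doteq\Big(\frac{m_2}\xi+m_{21}\Big)\zeta .
\]
Then ${\bm p}=1-{\sf A}+w+{\sf B}/w$, and \eqref{e:kernel} becomes
\begin{equation}\label{e:kernelJ}
(1-{\bm p})G=(\mu_2-{\sf B}/w)G_1-\Phi .
\end{equation}

The function $\xi({\sf A}-\mu_2-{\sf B}/\mu_2)$ is a concave quadratic. By the equations for the $\rho_i$, its roots are $1$ and $1/\rho_1$, and
\begin{equation}\label{e:Bsmall}
{\sf B}(1)=(\lambda_2+m_{12})\mu_2<\mu_2^2,\qquad{\sf B}(1/\rho_1)=\mu_2\rho_2(m_2+m_{21}/\rho_1)<\mu_2^2 .
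\end{equation}
So ${\sf A}>2\sqrt{\sf B}$ at these two points. Both ${\sf A}-2\sqrt{\sf B}$ and ${\sf A}+2\sqrt{\sf B}$ tend to $-\infty$ at $0$ and at $\infty$. Since $\xi^2\Delta$ is a quartic for $\Delta\doteq{\sf A}^2-4{\sf B}$, the zeros of $\Delta$ are
\[
0<\xi_1<\xi_2<1<1/\rho_1<\xi_3<\xi_4,\qquad\text{with }{\sf A}(\xi_1)<0<{\sf A}(\xi_2).
\]

Let $\xi(t)$ be the inverse of $t=\omega\int_{\xi_2}^\xi ds/(s\sqrt{\Delta(s)})$, with $\omega>0$ chosen so that $\xi(\pi)=\xi_3$. By the classical inversion of elliptic integrals, $\xi$ is an even elliptic function of order two, with periods $2\pi$ and $iT$, where $T=2\omega\int_{\xi_1}^{\xi_2}ds/(s\sqrt{-\Delta(s)})$. It maps ${\mathbb R}$ onto $[\xi_2,\xi_3]$ and $i{\mathbb R}$ onto $[\xi_1,\xi_2]$. Its zeros and poles are simple and lie on $\Im t=T/2$. Put
\[
w(t)\doteq\tfrac12\big({\sf A}(\xi)-\omega\xi'/\xi\big),\qquad\zeta(t)\doteq\frac{w(t)}{m_2/\xi+m_{21}},\qquad C(t)\doteq1-\frac{w(t)}{\mu_2}.
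\]
Then $w(t)+w(-t)={\sf A}$ and $w(t)w(-t)={\sf B}$, so ${\bm p}=1$.

At a zero or pole $t$ of $\xi$, ${\sf A}$ has a simple pole and ${\sf B}$ has at most a simple pole. So $w$ has a pole at exactly one of $\pm t$, and this pole is simple. Thus $C$ has two poles, which we write as $-\chi_l+iT/2$ with $\chi_l\in(0,2\pi)$. Define $0<\varphi_1<\varphi_2<\pi$ by $\xi(\varphi_1)=1$ and $\xi(\varphi_2)=1/\rho_1$. Let $\theta$ be the smallest positive critical point of $\zeta$.

\begin{theorem}\label{t:jackson}
With these values of $T,\theta,\varphi_l,\chi_l$ in \eqref{e:F0}, we have $\Phi(\zeta(t))=cF_0(t)$ on $\Sigma$. The constant $c$ is determined by
\[
c\lim_{t\downarrow-\varphi_1}(1-\zeta(t))F_0(t)=m_1+m_2-\lambda_1-\lambda_2 .
\]
The function $G_1$, and then $G$, are given by \eqref{e:kernelJ}.
\end{theorem}
\begin{proof}
We verify the hypotheses of Proposition \ref{p:difference} and then compute $c$.

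\emph{The function $C$.} On $(-\pi,0)$, $w(t)$ is the larger root of $w+{\sf B}/w={\sf A}$. By \eqref{e:Bsmall}, the two zeros of $C$ are therefore $-\varphi_1$ and $-\varphi_2$. Between them $\mu_2$ lies between the two roots, so $C<0$ there. Hence $C(0)>0$. Also $C(iT/2)>0$, because ${\sf A}(\xi_1)<0$. At all other points of $i{\mathbb R}/iT\Z$, $C$ is not real. So $C$ has winding number zero along this circle.

By Abel's theorem, $\varphi_1+\varphi_2-\chi_1-\chi_2=2\pi q$ for an integer $q$. Then $C$ is a constant times $e^{-2\pi qt/T}$ times \eqref{e:thetaquot}. On $i{\mathbb R}$ each factor $\langle\cdot\rangle$ in \eqref{e:thetaquot} has positive real part. Hence $q=0$.

\emph{The function $\zeta$.} The map $t\mapsto(\xi,\zeta)$ is generically injective on the torus, and ${\bm p}=1$ is quadratic in $\xi$. So $\zeta$ has order two. It is therefore symmetric about each of its critical points, and these differ by half periods. It is positive on ${\mathbb R}$, and $\zeta'(0)<0$ because $\xi''(0)>0$. Thus $0<\theta<\pi$, and on ${\mathbb R}$ the function $\zeta$ is minimal at $\theta$ and maximal at $\theta+\pi$.

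On $i{\mathbb R}$ we have $0<\xi<1$ and $|w|^2={\sf B}$, so
\[
|\zeta|^2=\frac{\xi(\lambda_2\xi+m_{12})}{m_2+m_{21}\xi}\le\frac{\lambda_2+m_{12}}{\mu_2}<1 .
\]
The function $\zeta$ identifies the torus, modulo $t\mapsto2\theta-t$, with the sphere. So $\zeta(i{\mathbb R})$ is a Jordan curve in the open unit disc. Its two sides are the images of $|\Re t-\theta|<\theta$ and of $|\Re t-\theta-\pi|<\pi-\theta$. The second image contains $\zeta(\theta+\pi)\ge\zeta(-\varphi_1)=1$, so it is the outer side. Hence $|\zeta|<1$ on $\Sigma$.

On $i{\mathbb R}$, \eqref{e:kernelJ} now gives $\Phi(\zeta(t))=\mu_2C(-t)G_1(\xi(t))$, and Proposition \ref{p:difference} applies.

\emph{The constant.} On the surface, $\zeta=1$ forces $\xi\in\{1,1/r\}$. So $\zeta<1$ on $(-\varphi_1,0]$, and the identity continues along this interval. It remains to show that $g(1,v)\to1-r$. Take $\beta\in(\rho_1,1)$ and $\alpha=(m_2\beta+m_{21})/\mu_2<1$. Then ${\bm p}(\beta,1)<1$ and ${\bm p}(\beta,\alpha)<1$. At $(\beta,\alpha)$ we have $w=\mu_2$, so $\beta^u\alpha^v$ has the same one-step multiplier on $v=0$ as in the interior. For large $M$, the function $W=\beta^u(1+M\alpha^v)$ therefore satisfies $E_yW(Y_1)\le\gamma W(y)$. Lemma \ref{l:decay} and \eqref{e:far} follow as before.
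\end{proof}

\section{Completeness of harmonic systems in any dimension}\label{s:complete}
We return to $d\ge2$ parallel queues. Call $(S,k)$ a \emph{pair} if $1,k\in S\subset\{1,\dots,d\}$ and $k\neq1$.

\begin{theorem}\label{t:complete}
Suppose $r_S\ne\rho_k$ for every pair $(S,k)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $r_S^2<\rho_k$ for every pair $(S,k)$.
\item[(b)] For every $\epsilon\in(0,1/2]$ there is a real, $Y$-harmonic, $\partial B$-determined loglinear sum $f$, with at most $C_0\log^{d-1}(1/\epsilon)$ terms, such that $|f-h|\le\epsilon h$ on $B$.
\item[(c)] There is a $Y$-harmonic loglinear sum $f$ with $c_0h\le f\le C_0h$ on $B$.
\end{enumerate}
\end{theorem}
For $d=2$ the hypothesis is $\rho_1\ne\rho_2$ and (a) is $r^2<\rho_2$. These are the two technical assumptions of \cite{US}. In that case Theorem \ref{t:finite} shows that the number of terms in (b) has the optimal order, unless $\theta=\pi/(2N)$.

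Clearly (b) implies (c). We next prove that (c) implies (a), and then that (a) implies (b).

\subsection{Necessity}
Write $f=\sum_ia_i\beta_i^u\prod_j\alpha_{ij}^{v_j}$ with distinct points $(\beta_i,\alpha_i)$ and $a_i\ne0$. By polynomial interpolation, each term is a linear combination of finitely many translates of $f$ by vectors in $\Z_+^d$. So by (c) and Lemma \ref{l:decay} each term is bounded and tends to $0$ as $u\to\infty$. Hence $|\beta_i|<1$ and $|\alpha_{ij}|\le1$.

Harmonicity at points with all $v_j\ge1$ puts every point on the characteristic surface
\[
\psi_1(1/\beta)+\sum_{j\in\cN}\psi_j(\alpha_j/\beta)=0 .
\]
Harmonicity at points with $v_k=0$ and all other $v_j\ge1$ then gives
\[
\sum_ia_i(1-\beta_i/\alpha_{ik})\beta_i^u\prod_{j\neq k}\alpha_{ij}^{v_j}=0 .
\]
So each point with $\alpha_k\ne\beta$ is accompanied by a second point that differs from it exactly in the $k$th coordinate. By the equation of the surface, that coordinate is $\beta^2/(\rho_k\alpha_k)$.

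Fix a pair $(S,k)$, and let $v$ have $v_k=x$ and all other components zero. The growth of the total population is then at least the unconstrained net input of the queues in $S$. So $h(u,v)\ge r_S^u$. Averaging $f\ge c_0h$ over $x$ in the sense of Ces\`aro gives
\[
\sum_{i:\,\alpha_{ik}=1}a_i\beta_i^u\ge c_0r_S^u\qquad\text{for all }u\ge0 .
\]
A power series with nonnegative coefficients is singular at its radius of convergence (Pringsheim's theorem). So one of these $\beta_i$ is real and at least $r_S$. Its companion has $k$th coordinate $\beta_i^2/\rho_k$, which differs from $1$ and is at most $1$. Thus $r_S^2<\rho_k$. \qed

\subsection{The Green function as a mixture of harmonic systems}
Let $\phi_j(x;s)$ be the eigenfunction of the generator of queue $j$ with eigenvalue $s$ and $\phi_j(0;s)=1$. It is a polynomial of degree $x$ in $s$. For $s=\psi_j(z)$ and $\rho_jz^2\ne1$,
\begin{equation}\label{e:phi}
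\phi_j(x;s)=\frac{(1-\rho_jz)z^x-(1-1/z)(\rho_jz)^{-x}}{1/z-\rho_jz}.
\end{equation}
If $\psi_1(1/\beta)+\sum_{j\in\cN}s_j=0$, then $\beta^{y(1)}\prod_j\phi_j(y(j);s_j)$ is $Y$-harmonic. By \eqref{e:phi} it is a combination of at most $2^{d-1}$ mutually conjugate loglinear functions. These are the harmonic systems we use.

We need the spectral representation of the M/M/1 queue \cite{KM}. In continuous time, queue $j$ moves from $v$ to $w$ in time $t$ with probability
\begin{equation}\label{e:KM}
\rho_j^w\int e^{st}\phi_j(v;s)\phi_j(w;s)\,\nu_j(ds).
\end{equation}
Here $\nu_j$ is a probability measure for which the $\phi_j(x;\cdot)$ are orthogonal. It consists of an atom at $0$ and a bounded density on the interval $\{\psi_j(z):|z|=\rho_j^{-1/2}\}$. The right endpoint of this interval is $\min_{z>0}\psi_j(z)<0$. On the interval, \eqref{e:phi} gives $|\phi_j(x;s)|\le C_0(1+x)\rho_j^{-x/2}$, and at the atom $\phi_j=1$.

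Fix $J\subset\cN$. Let $S=\{1,\dots,d\}\setminus J$ and $\nu_J=\prod_{j\in J}\nu_j$. For $s$ in the support of $\nu_J$ put $\bar s=\sum_{j\in J}s_j\le0$. Let $\beta=\beta(s)\le r_S$ and $\beta^*\ge1$ be the roots of $\psi_S(1/\beta)+\bar s=0$. The root $\beta$ is bounded away from $0$. Define
\[
\varepsilon_j(x)\doteq\beta^x\phi_j(x;s_j).
\]
Let $G_J(y,w)$ be the expected number of visits of $Y^J$ to $(0,w)$ when it starts at $y$.

\begin{lemma}\label{l:green}
For $u\ge0$ and $v,w\in\Z_+^J$,
\[
G_J((u,v),w)=\int\Big(\beta^u\prod_{j\in J}\varepsilon_j(v_j)\Big)\frac{\beta^{-|w|}}{\mu_S(\beta^*-\beta)}\prod_{j\in J}\rho_j^{w_j}\phi_j(w_j;s_j)\,\nu_J(ds).
\]
\end{lemma}
\begin{proof}
Run the walk at the jump times of a Poisson process of rate one. This does not change the Green function, and it makes the queues in $J$ and the net input $Z$ of $S$ independent. The walk is at $(0,w)$ exactly when $V_J=w$ and $Z=l\doteq u+|v|-|w|$. The resolvent of $Z$ is
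\[
\int_0^\infty e^{\bar st}P(Z_t=l)\,dt=\frac1{\mu_S(\beta^*-\beta)}\begin{cases}\beta^l,&l\ge0,\\(\beta^*)^l,&l<0.\end{cases}
\]
Together with \eqref{e:KM}, this proves the lemma for $l\ge0$.

For $l<0$, the integrand obtained in this way differs from the one in the statement by
\[
\frac{(\beta^*)^l-\beta^l}{\mu_S(\beta^*-\beta)}\prod_{j\in J}\rho_j^{w_j}\phi_j(v_j;s_j)\phi_j(w_j;s_j).
\]
The product $\beta\beta^*$ is constant and the sum $\beta+\beta^*$ is affine in $\bar s$. So the fraction is a polynomial in $s$ of degree $|l|-1$. Since $u\ge0$, we have $|l|\le\sum_j(w_j-v_j)$. Each monomial therefore has degree less than $w_j-v_j$ in some $s_j$, and its integral vanishes by orthogonality.
\end{proof}

Assume (a) from now on. Complete $s$ by setting $s_k=\psi_k(1/\beta)$ for $k\in\cN\setminus J$, define $\varepsilon_k$ as above, and put
\[
E_{J,s}(u,v)\doteq\beta^u\prod_{j\in\cN}\varepsilon_j(v_j).
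\]
This function is real and $Y$-harmonic. Uniformly in $s$,
\begin{equation}\label{e:factors}
|\varepsilon_j(x)|\le C_0\gamma^x\quad(j\in J),\qquad
\Big|\varepsilon_k(x)-\frac{\beta-\rho_k}{\beta^2-\rho_k}\Big|\le C_0\gamma^x\quad(k\in\cN\setminus J).
\end{equation}
The second bound follows from \eqref{e:phi} and $\beta^2\le r_S^2<\rho_k$. For the first, let $I=\{j\in J:s_j\ne0\}$ and $z=1/r_{S\cup I}$. Then $\psi_S(z)+\bar s\le\psi_{S\cup I}(z)=0$, so $\beta\le r_{S\cup I}<\sqrt{\rho_j}$ for $j\in I$. For $j\in J\setminus I$ we have $\varepsilon_j(x)=\beta^x$. In particular, every $E_{J,s}$ is $\partial B$-determined.

\subsection{Sufficiency}
Fix $\gamma$ so that \eqref{e:factors} and Lemma \ref{l:decay} hold. Let $\Omega$ be the set of all $(J,s)$ in which no $s_j$, $j\in J$, is an endpoint of its interval. This omits a null set and makes each $E_{J,s}$ a loglinear sum. For a finite signed measure $\eta$ on $\Omega$, let $|\eta|$ be its total variation and $E_\eta\doteq\int E_{J,s}\,d\eta$. Write $\|\cdot\|$ for the supremum norm on $\partial B$.

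\begin{proposition}\label{p:induction}
For each $J\subset\cN$ there is $n_J$ with the following property. Let $f$ be a real function on $\partial B$ that depends only on $v_J$ and satisfies $|f|\le\gamma^{|v_J|}$. Then for every $\epsilon\in(0,1/2]$ there is $\eta$ with $|\eta|\le\epsilon^{-n_J}$ and $\|f-E_\eta\|\le\epsilon$.
\end{proposition}
\begin{proof}
We use downward induction on $J$. Below, $n_1,n_2,n_3$ depend only on the model. It suffices to obtain the error $C_0\epsilon$.

Let $L=\lceil2\log\epsilon/\log\gamma\rceil$ and $W=\{(0,w):w\in\Z_+^J,\ |w|\le L\}$. Let $\tau_W$ be the hitting time of $W$ by $Y^J$, and put
\[
\tilde f(y)=E_y[f(Y^J_{\tau_W});\tau_W<\infty].
\]
Then $\tilde f=f$ on $W$. From $(0,v)$ with $|v|>L$, the walk keeps $|V|>L/2$ during the first $L/2$ steps. By Lemma \ref{l:decay}, it visits $\partial B$ after that time with probability at most $C_0\gamma^{L/2}$. Hence $\|f-\tilde f\|\le C_0\epsilon$.

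The function $q(y)=\tilde f(y)-E_y\tilde f(Y_1^J)$ vanishes off $W$ and satisfies $|q|\le2$. Also $E_y\tilde f(Y^J_k)\to0$, because $U_k\to\infty$. So $\tilde f=\sum_{|w|\le L}G_J(\cdot,w)q(0,w)$. Lemma \ref{l:green} now gives
\[
\tilde f(0,v)=\int q^*(s)\prod_{j\in J}\varepsilon_j(v_j)\,\nu_J(ds),\qquad|q^*|\le C_0^L\le\epsilon^{-n_1}.
\]

Let $\Lambda$ be the set of $s$ such that $|\beta(s)-\rho_k|<\delta$ for some $k\in\cN\setminus J$. For small $\delta$ the point $s=0$ is not in $\Lambda$, since $\beta(0)=r_S\neq\rho_k$. Apart from its atom at $0$, the law of $\bar s$ under $\nu_J$ has a bounded density. Moreover $\bar s=-\psi_S(1/\beta)$ is a Lipschitz function of $\beta$. Thus $\nu_J(\Lambda)\le C_0\delta$. Take $\delta=\epsilon^{n_2}$ with $n_2$ large. Removing $\Lambda$ from the last integral then changes it by at most $C_0\epsilon$.

Off $\Lambda$, the product $A(s)=\prod_{k\in\cN\setminus J}(\beta-\rho_k)/(\beta^2-\rho_k)$ satisfies $|A|\ge\delta^d$. Define $\eta_0=1_{\Lambda^c}\,q^*A^{-1}\nu_J$. Expand the factors $\varepsilon_k$, $k\notin J$, of $E_{J,s}$ about their limits, using \eqref{e:factors}. We obtain
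\[
\Big\|f-E_{\eta_0}-\sum_{J'\supsetneq J}f_{J'}\Big\|\le C_0\epsilon,\qquad|\eta_0|\le\epsilon^{-n_3},
\]
where $f_{J'}$ depends only on $v_{J'}$ and $|f_{J'}|\le\epsilon^{-n_3}\gamma^{|v_{J'}|}$.

If $J=\cN$ the sum is empty and we are done. Otherwise, apply the induction hypothesis to each $\epsilon^{n_3}f_{J'}$ with accuracy $\epsilon^{n_3+1}$. Multiply the resulting measures by $\epsilon^{-n_3}$ and add them to $\eta_0$.
\end{proof}

\begin{proof}[Proof that (a) implies (b)]
Proposition \ref{p:induction} with $J=\emptyset$ and $f=1$ gives $\eta$ with $\|1-E_\eta\|\le\epsilon$ and $|\eta|\le\epsilon^{-n_\emptyset}$. By \eqref{e:factors},
\[
|E_{J,s}(0,v)-E_{J,s}(0,v\wedge L)|\le C_0\gamma^L ,
\]
where the minimum is taken componentwise. Choose $L=O(\log(1/\epsilon))$ so that $C_0\gamma^L|\eta|\le\epsilon$.

Restrict all functions to the $(L+1)^{d-1}$ points $(0,v)$ with $\max_jv_j\le L$. There, $E_\eta/|\eta|$ is a barycenter of the vectors $\pm E_{J,s}$. In finite dimension, a barycenter of a bounded set lies in its convex hull \cite{richter}. By Carath\'eodory's theorem, there is a sum $f=\sum a_iE_{J_i,s_i}$ that agrees with $E_\eta$ at these points, has at most $(L+1)^{d-1}+1$ terms, and satisfies $\sum|a_i|\le|\eta|$. Hence $\|1-f\|\le3\epsilon$. Since $f$ is $\partial B$-determined,
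\[
|f(y)-h(y)|=\big|E_y[f(Y_\tau)-1;\tau<\infty]\big|\le3\epsilon\,h(y),\qquad y\in B .
\]
Replacing $\epsilon$ with $\epsilon/3$ completes the proof.
\end{proof}

\section{Comparison with earlier work}\label{s:compare}
\paragraph{Parallel and tandem queues.}
The limit walk, conjugate points, harmonic systems, and the passage from an error on $\partial B$ to a relative error on $B$ come from \cite{S15,US}. Those works choose coefficients numerically and bound the error afterwards. Theorem \ref{t:complete} guarantees the error in advance and identifies the limit of the method. For tandem queues, $h$ is a finite sum in every dimension when the service rates are distinct \cite{S21}. Theorem \ref{t:finite} shows that no such formula exists for three or more parallel queues.

\paragraph{The difference equation.}
Lifting a kernel equation to an elliptic curve and solving a difference equation there is Malyshev's method; see \cite{FIM}. The structure of \eqref{e:F0} and \eqref{e:integral} is that of Malyuzhinets' solution of diffraction by an impedance wedge \cite{mal}. Lattice Sommerfeld integrals for Dirichlet problems appear in \cite{SK}, and Jacobi parametrizations of the kind used in Section \ref{s:surface} appear in \cite{BdTR}. To our knowledge, the overflow problem had not been solved by these means.

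\paragraph{Sums of exponentials.}
The condition $\theta=\pi/(2N)$ is a lattice counterpart of the condition of Dieker and Moriarty for stationary densities of reflected Brownian motion in a wedge \cite{DM}. See \cite{BEFHR} for the full classification in that setting.

\paragraph{Two stacks.}
Yao \cite{yao} and Flajolet \cite{flajolet} analysed Knuth's problem for two stacks with the same parameters. Maier \cite{maier} treated height-dependent parameters by large deviations and WKB expansions. We have not found the constant of Theorem \ref{t:stacks} in the literature.

\section{Conclusion}
For two parallel queues, $P_y(\tau<\infty)$ is now explicit for all stable parameters. Under the assumptions of \cite[Theorem 6.1]{US}, \eqref{e:integral} therefore gives $P_{x_n}(\tau_n<\tau_0)$ with exponentially small relative error. We have not extended that approximation theorem here.

For $d\ge3$ we have obtained no closed form, and three questions remain. When condition (a) of Theorem \ref{t:complete} holds, the optimal number of terms lies between the orders $\log(1/\epsilon)$ and $\log^{d-1}(1/\epsilon)$, and we do not know its true order. Our proof selects the terms by Carath\'eodory's theorem, and an explicit quadrature rule would be more convenient in practice. When (a) fails, uniform approximation by harmonic functions requires more than loglinear sums. The integral in \eqref{e:integral} indicates what these functions may look like.

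\end{document}
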